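\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sp}{\Sigma_\pi}
\DeclareMathOperator{\vol}{vol}

\title{Semialgebraic fiber bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

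\begin{abstract}
We determine when the fiber bodies over lines of a smooth, positively curved, semialgebraic convex body are again semialgebraic. For an origin symmetric body in dimension at least four, this happens exactly when the square of the support function is rational. We also give a criterion that needs no symmetry, and a necessary condition over every base of odd dimension. The main tool is a converse to the residue theorem: in odd dimension, a smooth even algebraic function on the unit sphere can have an algebraic Funk transform only if it is rational. This also characterizes the bodies of our class in $\R^3$ whose projection body, or whose intersection body, is semialgebraic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be the orthogonal projection of $\R^{n+m}=V\oplus W$ onto a subspace $V$ of dimension $n$. The slices $K_x\subset W$ of a convex body $K$ add up to its \emph{fiber body} $\Sp K\subset W$, whose support function is
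\begin{equation}\label{eq:intro}
h_{\Sp K}(u)=\int_{\pi(K)}h_{K_x}(u)\,\dd x .
\end{equation}
The construction is due to Billera and Sturmfels \cite{BS} for polytopes and to Esterov \cite{Est} in general.

The fiber body of a polytope is a polytope. For convex algebraic geometry, the corresponding question is whether the fiber body of a semialgebraic body is semialgebraic. Mathis and Meroni \cite{MM} computed three examples, all with $n=1$. The answer is positive for the elliptope and for a body of Schneider, and negative for a sum of three discs, where an elliptic integral appears. We know of no earlier criterion that separates the two behaviours. The same question arises for projection bodies and for intersection bodies; the latter are semialgebraic in the case of polytopes \cite{BBMS}.

We answer the question for $n=1$ and all $m$, for semialgebraic bodies with $C^\infty$ boundary of positive curvature. We call these \emph{Nash bodies}. The simplest form of the answer is the following.
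\begin{quote}
\emph{Let $K=-K$ be a Nash body of dimension at least four. If $h_K^2$ is a rational function, the fiber body of $K$ over every line is semialgebraic. Otherwise, the fiber body over almost every line is not semialgebraic.}
\end{quote}

The closest earlier work concerns the problem of Newton and Arnold, which asks when the volume cut from a body by an affine hyperplane is algebraic; see the survey \cite{ABKVY}. Among smooth convex bodies this holds only for ellipsoids of odd dimension, by theorems of Vassiliev \cite{Vas} and Shan \cite{Sha}; the polynomial case is in \cite{KMY}. From that theory we take the strategy of studying an integral through the monodromy of its cycle. There, the hyperplane can be moved until the cycle collapses, and the Picard--Lefschetz formula applies. Our cycles are great spheres, which never collapse, and the bodies that we find form an infinite dimensional family. We use instead Brylinski's Radon transform of perverse sheaves \cite{Bry}, together with the test for finite monodromy by an invariant Hermitian form, familiar from \cite{BH}. A related question on Fourier transforms of elementary functions is studied in \cite{EKP}.

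Section~\ref{sec:gen} collects the definitions and shows that, for fixed $n$, either all or almost none of the fiber bodies of a Nash body are semialgebraic.

Section~\ref{sec:fourier} contains the main tool. The integral of a rational function over a great circle is a sum of residues, so it depends algebraically on the circle. Theorem~\ref{thm:fourier} shows that no other smooth even algebraic function on $S^2$ has this property, and proves the same rigidity for great hyperspheres in every space of odd dimension.

In Section~\ref{sec:proj} we apply this to zonoids, intersection bodies and projection bodies. By Theorem~\ref{thm:proj}, the projection body of a Nash body in $\R^3$ is semialgebraic if and only if the even part of its curvature function is rational.

Section~\ref{sec:sym} treats symmetric bodies. Theorem~\ref{thm:sym} states that for odd $n$ and $m\ge3$, semialgebraic fiber bodies force $h_K^{n+1}$ to be rational. The converse holds for $n=1$, and for all odd $n$ in the case of bodies of revolution.

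The last section removes the symmetry assumption for $n=1$ and ends with the complete criterion, Theorem~\ref{thm:lines}. Bases of even dimension and bodies with singular boundary are not covered; Remark~\ref{rem:limits} shows that the main tool fails for them.

\section{Generalities}\label{sec:gen}

\subsection{Main definitions}

We write $d=n+m$ and assume $n\ge1$ and $m\ge2$, since for $m=1$ a fiber body is a segment. For standard facts on convex bodies we refer to \cite{Sch}. The orthogonal projection of $K$ onto a subspace $L$ is denoted by $K|L$.

An analytic function $g$ on a connected open subset of $\R^d$ is \emph{algebraic} if $P(x,g(x))=0$ for some nonzero polynomial $P$. It suffices to check this on a small open set. If the domain is semialgebraic, a real function is analytic and algebraic if and only if it is $C^\infty$ and semialgebraic \cite[Proposition~8.1.8]{BCR}. Such functions are called \emph{Nash}. By the Tarski--Seidenberg theorem, a convex body is semialgebraic if and only if its support function is.

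\begin{definition}
A convex body $K\subset\R^d$ is a \emph{Nash body} if $h_K$ is Nash on $\R^d\setminus\{0\}$ and its Hessian $D^2h_K$ has rank $d-1$ there. Equivalently, $K$ is semialgebraic and has $C^\infty$ boundary of positive curvature.
\end{definition}

The image of a Nash body under a surjective linear map is a Nash body. The \emph{curvature function} $f_K$ is the product of the principal radii of curvature, as a function of the unit normal. We extend it to $\R^d\setminus\{0\}$ with positive homogeneity of degree $-d-1$. Then
\begin{equation}\label{eq:curv}
\det\big(D^2h_K(x)[v_i,v_j]\big)_{i,j=1}^{d-1}=f_K(x)\det(x,v_1,\dots,v_{d-1})^2
\end{equation}
for all vectors $v_i$, so $f_K$ is Nash. We put $f_K^+(x):=f_K(x)+f_K(-x)$.

We recall a description of \eqref{eq:intro} from \cite{Est} and \cite[Section~5.1]{MM}. For $u\in W$ let $T_u:V\oplus W\to V\oplus\R$ be the map $(x,y)\mapsto(x,\langle u,y\rangle)$. The upper boundary of $T_uK$ is the graph of $x\mapsto h_{K_x}(u)$. Hence $h_{\Sp K}(u)$ is the signed volume under that boundary, and
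\begin{equation}\label{eq:width}
h_{\Sp K}(u)+h_{\Sp K}(-u)=\vol_{n+1}(T_uK).
\end{equation}
If $m=2$, the right hand side is $h_{\Pi K}(Ju)$, where $\Pi K$ is the projection body and $J$ is a quarter turn of $W$. The description also shows that for every subspace $L\supset V$
\begin{equation}\label{eq:restrict}
\Sp(K|L)=(\Sp K)|(L\cap W).
\end{equation}

\subsection{Algebraicity in families}

The next lemma is classical, see \cite[Chapter~IX]{BM}. We include a proof of the real version that we need.

\begin{lemma}\label{lem:families}
Let $A\subset\R^a$ be open and connected, let $M$ be a connected analytic manifold, and let $g:A\times M\to\R$ be analytic. Suppose that $g(\cdot,y)$ is algebraic for all $y$ in a set that is not null.
\begin{enumerate}[label=(\roman*)]
\item The function $g(\cdot,y)$ is algebraic for every $y\in M$.
\item If $M$ is open in $\R^b$ and each $g(x,\cdot)$ is algebraic, then $g$ is algebraic.
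\end{enumerate}
The same holds with ``rational'' in place of ``algebraic''.
\end{lemma}

\begin{proof}
Consider a finite set of monomials $\mu_1,\dots,\mu_s$ of the form $x^\alpha g^j$, with $j\le1$ in the rational case. Their Gram determinant in $L^2$ of a small closed ball of $A$ is analytic in $y$. It vanishes exactly when the $\mu_i(\cdot,y)$ are linearly dependent. There are countably many such sets, so one of these determinants vanishes on a set of positive measure, and hence identically. This proves (i).

Take a minimal set with this property. Then there are $x_1,\dots,x_{s-1}\in A$ such that $\det(\mu_i(x_j,y))_{i,j<s}\not\equiv0$. Put $x_s=x$ and expand the identity $\det(\mu_i(x_j,y))_{i,j\le s}=0$ along its last column. We get $\sum_ic_i(y)\mu_i(x,y)=0$ with $c_s\not\equiv0$. The $c_i$ are polynomials in the functions $g(x_j,\cdot)$, so they are algebraic, respectively rational. This proves (ii).
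\end{proof}

Applying (ii) repeatedly on a box that avoids the origin, we obtain the following.

\begin{corollary}\label{cor:planes}
An analytic function on $\R^d\setminus\{0\}$ that is algebraic, respectively rational, on every two dimensional linear subspace is algebraic, respectively rational.
\end{corollary}

\begin{proposition}\label{prop:dichotomy}
Let $K$ be a Nash body. Then $h_{\Sp(\varrho K)}(u)$ is analytic in $(u,\varrho)\in(W\setminus\{0\})\times SO(d)$. For fixed $n$, the subspaces $V$ for which $\Sp K$ is semialgebraic form either the whole Grassmannian or a null set.
\end{proposition}

\begin{proof}
The body $T_uK$ has support function $\psi(\xi,s)=h_K(\xi+su)$. Its upper boundary is parametrized by $\nabla\psi$ on the hemisphere $\{s\ge0\}$. The height is $\partial_s\psi$, and the projection of the area element to $V$ is $sf_{T_uK}\,\dd\theta$. Therefore
\[
h_{\Sp K}(u)=\int_{S^n\cap\{s\ge0\}}s\,\partial_s\psi\;f_{T_uK}\,\dd\theta .
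\]
With $\varrho K$ in place of $K$, the integrand is analytic in $(\theta,u,\varrho)$. This gives the first claim. The second follows from Lemma~\ref{lem:families}(i) with $M=SO(d)$.
\end{proof}

\section{Algebraic Fourier transforms}\label{sec:fourier}

In this section $d\ge3$ is odd, $N=d-1$ is even, and $\PP$ is the complex projective space of dimension $N$. Homology and cohomology have complex coefficients. The scalar product is extended bilinearly to $\C^d$.

\subsection{Hyperplane sections of a branched cover}

Let $Y$ be an irreducible smooth projective variety of dimension $N$, and let $p:Y\to\PP$ be a surjective morphism. Over a dense Zariski open set $U$ the map $p$ is a finite covering. Thus $p_*\C_Y|_U$ is a direct sum of irreducible local systems $\LL_j$ with finite monodromy, and each $\LL_j$ has a flat Hermitian metric. Let $\IC_j$ be the intersection complex of $\LL_j$ on $\PP$, shifted so that its restriction to $U$ is $\LL_j$ in degree zero. The decomposition theorem \cite[Th\'eor\`eme~6.2.5]{BBD} gives
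\begin{equation}\label{eq:BBD}
Rp_*\C_Y\cong\bigoplus_j\IC_j\oplus\mathcal T,\qquad \mathcal T|_U=0 .
\end{equation}

Choose a dense Zariski open set $B$ of hyperplanes $H\subset\PP$ over which the varieties $Y_H:=p^{-1}(H)$ form a smooth family. We also require each $H\in B$ to be transversal to a Whitney stratification adapted to the complexes in \eqref{eq:BBD}. By proper base change we get a decomposition of local systems on $B$,
\begin{equation}\label{eq:dec}
H^{N-1}(Y_H)=\bigoplus_jE_j\oplus\HH^{N-1}(H,\mathcal T),\qquad E_j:=\HH^{N-1}(H,\IC_j).
\end{equation}
By transversality, $E_j$ is the middle intersection cohomology of $H$ with coefficients in $\LL_j$. We use three more known results.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Semisimplicity} \cite[Th\'eor\`eme~4.2.6]{Del}. The cohomology of the fibers of a smooth projective family over a smooth variety is a semisimple local system. Hence each $E_j$ is semisimple.

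\item \emph{The Radon transform} \cite{Bry}, see also \cite[Chapter~IV]{KW}. Let $q_1,q_2$ be the projections of the incidence variety onto $\PP$ and onto the dual space. The functor ${}^pH^0(Rq_{2*}q_1^*(\cdot)[N-1])$ induces an equivalence between the categories of perverse sheaves on the two spaces, each taken modulo the constant perverse sheaves. It sends the simple object $\IC_j[N]$ to a perverse sheaf whose restriction to $B$ is $E_j[N]$. Hence $E_j$ has at most one nontrivial composition factor, counted with multiplicity.

\item \emph{Poincar\'e duality} \cite{GM}. The metric of $\LL_j$ extends to a pairing $\IC_j\otimes\overline{\IC_j}\to\C_\PP$. Cup product and integration over $H$ then give a flat nondegenerate sesquilinear form $(\cdot,\cdot)$ on $E_j$. Being a cup product, it vanishes on two classes with disjoint compact supports.
\end{enumerate}

By (A) and (B) we can write $E_j=E_j^{\rm inv}\oplus E_j^{\rm var}$. Here $\pi_1(B)$ acts trivially on the first summand, and the second is either zero or irreducible and nontrivial.

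\begin{lemma}\label{lem:isotropic}
If $E_j^{\rm var}$ contains a vector $v\ne0$ with $(v,v)=0$, then its monodromy group is infinite.
\end{lemma}

\begin{proof}
Pairing with an invariant vector defines an invariant functional on $E_j^{\rm var}$, which must be zero. So the two summands are orthogonal, and $(\cdot,\cdot)$ is nondegenerate on $E_j^{\rm var}$. A finite monodromy group would also preserve a positive definite Hermitian form. By Schur's lemma the two forms would be proportional, which contradicts $(v,v)=0$.
\end{proof}

\subsection{The real cycle}

We now assume that $Y$ has an unbranched sheet over the real points:
\begin{equation}\label{eq:sheet}
\parbox{0.82\textwidth}{there are a connected open neighbourhood $\NN$ of $\R\PP^N$ and a connected component $\NN'$ of $p^{-1}(\NN)$ such that $p:\NN'\to\NN$ is biholomorphic.}
\end{equation}
The other sheets may branch over real points. For $\xi\in\C^d\setminus\{0\}$ let $H_\xi$ be the hyperplane $\langle\xi,x\rangle=0$, and put $\widetilde B:=\{\xi\mid H_\xi\in B\}$. The map $\pi_1(\widetilde B)\to\pi_1(B)$ is onto, and $\widetilde B$ contains a dense open set of real vectors.

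A real vector $\xi$ orients the sphere $S^N\cap\xi^\perp$. This sphere has odd dimension, so the orientation descends to the real locus $\Gamma_\xi\cong\R\PP^{N-1}$ of $H_\xi$. For real $\xi\in\widetilde B$, the lift of $\Gamma_\xi$ to $\NN'$ defines a class
\[
\gamma_\xi\in H_{N-1}(Y_{H_\xi})\cong H^{N-1}(Y_{H_\xi}).
\]

\begin{proposition}\label{prop:cycle}
The representation of $\pi_1(\widetilde B,\xi)$ generated by $\gamma_\xi$ has no nonzero quotient on which the action factors through a finite group.
\end{proposition}

\begin{proof}
Write $H=H_\xi$ and $\gamma=\gamma_\xi$.

\emph{Step 1: some loop sends $\gamma$ to $-\gamma$.} Let $\mathcal W=-\mathcal W$ be a small connected neighbourhood of $\R^d\setminus\{0\}$ in $\C^d\setminus\{0\}$. For $\zeta\in\mathcal W$ put $a=\operatorname{Re}\zeta$, and let $\Gamma_\zeta\subset H_\zeta\cap\NN$ be the image of $\Gamma_a$ under
\[
x\longmapsto x-\frac{\langle\zeta,x\rangle}{\langle\zeta,a\rangle}\,a .
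\]
These cycles vary continuously, and $\Gamma_{-\zeta}$ is $\Gamma_\zeta$ with the opposite orientation. Their lifts define a flat family of classes $\gamma_\zeta$ over $\mathcal W\cap\widetilde B$. This set is connected, since it is the complement of a proper complex analytic subset of $\mathcal W$. A path in it from $\xi$ to $-\xi$ projects to the required loop in $B$.

\emph{Step 2: the components of $\gamma$.} The indicator function of $\NN'$ belongs to $H^0(p^{-1}(\NN))=\HH^0(\NN,Rp_*\C_Y)$. By \eqref{eq:BBD} it splits as $\sum_j\sigma_j+\tau$, with $\sigma_j\in\HH^0(\NN,\IC_j)$ and $\tau\in\HH^0(\NN,\mathcal T)$. Now $\tau$ is a locally constant function on $p^{-1}(\NN)$ that vanishes on the dense subset $p^{-1}(\NN\cap U)$. Hence $\tau=0$.

Let $\eta\in H_c^{N-1}(\NN\cap H)$ be the Poincar\'e dual of $\Gamma_\xi$. Then $\gamma$ is the cup product of $\eta$ with the indicator function of $\NN'$, extended by zero. Its decomposition in \eqref{eq:dec} is therefore
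\[
\gamma=\sum_j\gamma_j,\qquad\gamma_j=\eta\cup\sigma_j\in E_j .
\]
The loop of Step 1 changes the sign of each $\gamma_j$, so $\gamma_j\in E_j^{\rm var}$.

\emph{Step 3: each component is isotropic.} The manifold $\Gamma_\xi$ has odd dimension, so it carries a nowhere vanishing tangent field $v$. It is totally real in $H$, so $\ii v$ is nowhere tangent to it. A small push along $\ii v$ gives a homologous cycle in $\NN\cap H$ that is disjoint from $\Gamma_\xi$. Thus $\eta$, and with it $\gamma_j$, can be supported on either of two disjoint compact sets. By (C) we have $(\gamma_j,\gamma_j)=0$.

By Lemma~\ref{lem:isotropic}, $\gamma$ lies in a direct sum of irreducible representations with infinite image. Every nonzero subquotient of this sum contains a copy of one of them, and the claim follows.
\end{proof}

\subsection{A converse to the residue theorem}

We say that a function $\phi$ on $\R^d\setminus\{0\}$ has \emph{weight} $k\in\mathbb Z$ if $\phi(tx)=t^k\phi(x)$ for all real $t\ne0$, negative ones included. If $\phi$ is analytic and $k>-d$, then $\phi$ is a locally integrable tempered distribution. We write $\widehat\phi$ for the restriction of its Fourier transform to $\R^d\setminus\{0\}$.

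\begin{lemma}\label{lem:formula}
Let $\phi$ be analytic of weight $k>-d$, and put $r=k+d-1$. Then $\widehat\phi$ is analytic and positively homogeneous of degree $-r-1$. For $\|\xi\|=1$,
\begin{equation}\label{eq:fourier}
\widehat\phi(\xi)=\pi(-\ii)^r\int_{S^N\cap\xi^\perp}\partial_\xi^r\phi(y)\,\dd y,
\end{equation}
where $\partial_\xi$ is the derivative in the direction $\xi$.
\end{lemma}

\begin{proof}
Since $d-1$ is even, polar coordinates give, in the sense of distributions,
\[
\widehat\phi(\xi)=\frac12\int_{S^N}\phi(\theta)\int_\R t^r\mathrm e^{-\ii t\langle\xi,\theta\rangle}\,\dd t\,\dd\theta
=\pi\ii^r\int_{S^N}\phi(\theta)\,\delta^{(r)}(\langle\xi,\theta\rangle)\,\dd\theta .
\]
The last integrand is homogeneous of degree $-d$ in $\theta$. We may therefore replace the sphere by the cylinder $\{y+t\xi\mid y\in S^N\cap\xi^\perp,\ t\in\R\}$. This yields \eqref{eq:fourier}, which also shows analyticity.
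\end{proof}

We can now prove the main result of this section. Its last assertion is the classical residue computation, which goes back to Fredholm \cite{Fre}.

\begin{theorem}\label{thm:fourier}
Let $d\ge3$ be odd, and let $f$ be a Nash function on $\R^d\setminus\{0\}$ of weight $k>-d$. If $\widehat f$ is algebraic, then $f$ is a rational function. For $d=3$ the converse holds.
\end{theorem}

\begin{proof}
Assume that $f\ne0$ and that $\widehat f$ is algebraic. By uniqueness, the coefficients of the monic minimal polynomial of $f$ over $\C(x)$ are homogeneous. Let $F$ be a homogeneous common denominator. Then $\phi:=Ff$ has some weight $l\ge0$ and satisfies an irreducible equation
\begin{equation}\label{eq:monic}
\phi^s+a_1(x)\phi^{s-1}+\dots+a_s(x)=0,
\end{equation}
where $a_j$ is a form of degree $jl$. The function $\widehat\phi=F(\ii\partial)\widehat f$ is algebraic. We will show that $\widehat\phi=0$. Then the Fourier transform of $\phi$ is supported at the origin, so $\phi$ is a polynomial and $f=\phi/F$ is rational.

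\emph{The cover.} Equation \eqref{eq:monic} defines an irreducible hypersurface $X$ in the total space of $\mathcal O_\PP(l)$, finite over $\PP$. Let $Y$ be a projective resolution of the normalization of $X$ that is an isomorphism over its smooth locus. It comes with a map $p:Y\to\PP$ and a tautological holomorphic section $\Phi$ of $p^*\mathcal O_\PP(l)$.

Having weight $l$, the function $\phi$ is an analytic section of $\mathcal O_\PP(l)$ over $\R\PP^N$. It extends holomorphically to a connected neighbourhood $\NN$. The graph of the extension is a smooth irreducible component of the analytic space $X|_\NN$. Normalization turns it into a connected component, which the resolution leaves unchanged. Thus \eqref{eq:sheet} holds, and $\Phi=p^*\phi$ on $\NN'$.

\emph{The periods.} Let $\Omega$ be the contraction of $\dd x_1\wedge\dots\wedge\dd x_d$ with the Euler field, and put $r=l+d-1$. For $\xi\in\widetilde B$ the expression $\Phi\,\Omega/\langle\xi,x\rangle^{r+1}$ has degree zero, so it defines a holomorphic $N$-form on $Y\setminus Y_{H_\xi}$. For $c\in H_{N-1}(Y_{H_\xi})$ set
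\[
I(c,\xi):=\int_{\operatorname{tube}(c)}\frac{\Phi\,\Omega}{\langle\xi,x\rangle^{r+1}},
\]
where $\operatorname{tube}:H_{N-1}(Y_{H_\xi})\to H_N(Y\setminus Y_{H_\xi})$ is Leray's tube map. If $c$ is transported flatly, the tube can be kept fixed locally. Hence $I(c,\xi)$ is holomorphic in $\xi$, and its analytic continuation is given by the monodromy of $c$.

Let $\xi\in\widetilde B$ be a real unit vector. The tube around $\gamma_\xi$ lies in $\NN'$. It is covered twice by the points $y+t\xi$ with $y\in S^N\cap\xi^\perp$ and $t\in\C$, $|t|=\varepsilon$. In these coordinates $\Omega=\dd t\wedge\dd y$. Cauchy's formula gives
\[
I(\gamma_\xi,\xi)=\pm\frac{\pi\ii}{r!}\int_{S^N\cap\xi^\perp}\partial_\xi^r\phi(y)\,\dd y,
\]
with a sign that depends only on orientation conventions. By \eqref{eq:fourier} and homogeneity, $I(\gamma_\xi,\xi)$ is a nonzero constant times $\widehat\phi(\xi)$ for all real $\xi\in\widetilde B$.

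Fix such a point $\xi$. The map that sends $c$ to the germ of $I(c,\cdot)$ at $\xi$ is linear and $\pi_1(\widetilde B,\xi)$-equivariant. It maps the representation generated by $\gamma_\xi$ onto the span of the branches of $\widehat\phi$. There are finitely many branches, so the action on this span factors through a finite group. By Proposition~\ref{prop:cycle} the span is zero. Hence $\widehat\phi$ vanishes near $\xi$, and by analyticity on all of $\R^d\setminus\{0\}$.

Finally let $d=3$ and let $f$ be rational. Choose locally an orthonormal basis $a,b$ of $\xi^\perp$ that depends algebraically on $\xi$. The integral in \eqref{eq:fourier} equals $2\int_\R\partial_\xi^{k+2}f(a+tb)\,\dd t$. This is a sum of residues, so it is algebraic in $\xi$.
\end{proof}

\begin{remark}\label{rem:limits}
The following examples show the limits of the theorem. In each of them $f$ is even and of degree $1-d$, so that $\widehat f(\xi)$ is $\pi$ times the integral of $f$ over the great sphere orthogonal to the unit vector $\xi$.

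In even dimension, take $f=\sum_jQ_j^{(1-d)/2}$ with positive definite quadratic forms $Q_j$. Its transform is a combination of the volumes of central sections of ellipsoids, hence algebraic. Yet $f$ can have arbitrarily large degree over $\C(x)$.

Finite smoothness does not suffice. In $\R^3$, the function $x_3^{-2-2q}(x_3^2-x_1^2-x_2^2)_+^q$ is semialgebraic, of class $C^{q-1}$ and not rational. Its transform reduces to the integrals of $(1-\|y\|^2)_+^q$ over lines in the plane, so it is semialgebraic.

The converse fails for $d=5$. Put $f=\|x\|^{-2}(\|x\|^2+x_1^2+x_2^2)^{-1}$ and $b=\xi_3^2+\xi_4^2+\xi_5^2$. Writing $f=\int_0^1(\|x\|^2+tx_1^2+tx_2^2)^{-2}\dd t$, we find
\[
\int_{S^4\cap\xi^\perp}f=2\pi^2\int_0^1\frac{\dd t}{\sqrt{(1+t)(1+bt)}}=\frac{4\pi^2}{\sqrt b}\log\frac{\sqrt{2b}+\sqrt{1+b}}{1+\sqrt b}.
\]
\end{remark}

\section{Projection bodies}\label{sec:proj}

The Funk transform and the cosine transform of a function $g$ are
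\[
\mathcal Fg(\xi):=\frac1{\|\xi\|}\int_{S^{d-1}\cap\xi^\perp}g,\qquad
\mathcal Cg(\xi):=\frac12\int_{S^{d-1}}|\langle\xi,\theta\rangle|\,g(\theta)\,\dd\theta .
\]
Since $|t|''=2\delta$, they are related by $\Delta\,\mathcal Cg=\mathcal Fg$.

\begin{corollary}\label{cor:funk}
Let $d\ge3$ be odd. Let $g$ be an even Nash function on $\R^d\setminus\{0\}$, homogeneous of even degree. If $\mathcal Fg$ or $\mathcal Cg$ is algebraic, then $g$ is rational. If $d=3$ and $g$ is rational, then $\mathcal Fg$ is algebraic.
\end{corollary}

\begin{proof}
After multiplying by an even power of $\|x\|$, we may assume that $g$ has weight $1-d$. Then $\widehat g=\pi\mathcal Fg$ by \eqref{eq:fourier}, and Theorem~\ref{thm:fourier} applies.
\end{proof}

Thus, in odd dimension, a zonoid generated by a Nash density is semialgebraic only if the even part of that density is rational. The intersection body of a star body with radial function $\rho$ has radial function $\mathcal F(\rho^{d-1})/(d-1)$, so we also get the following.

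\begin{corollary}
Let $d\ge3$ be odd, and let $K\subset\R^d$ be a star body whose radial function $\rho$, extended with degree $-1$, is Nash. If the intersection body of $K$ is semialgebraic, then $\rho(x)^{d-1}+\rho(-x)^{d-1}$ is rational. For $d=3$ the converse holds.
\end{corollary}

\subsection{Rationality of the curvature}

For projection bodies the converse needs a further argument, because residues only give the second derivatives of a cosine transform.

\begin{theorem}\label{thm:proj}
Let $d\ge3$ be odd and let $K\subset\R^d$ be a Nash body. If $\Pi K$ is semialgebraic, then $f_K^+$ is rational. For $d=3$ the converse holds.
\end{theorem}

\begin{proof}
We have $h_{\Pi K}=\mathcal Cf_K=\frac12\mathcal Cf_K^+$, and this function is analytic away from the origin. The first claim follows from Corollary~\ref{cor:funk}.

Let $d=3$ and let $f_K^+$ be rational. Parametrize $\partial K$ by $z=\nabla h_K$ on $S^2$, and consider the vector valued form $\alpha=\frac12\,z\times\dd z$. Its differential is the vector area element $\theta f_K(\theta)\,\dd\theta$. The sum of $\alpha$ and its pullback under the antipodal map descends to a form $\beta$ on $\R\PP^2$. This form is analytic, has algebraic coefficients, and satisfies
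\[
\dd\beta=x\,f_K^+(x)\,\Omega .
\]
The curve $z(S^2\cap\xi^\perp)$ projects onto the boundary of $K|\xi^\perp$, so
\[
h_{\Pi K}(\xi)=\Big\langle\xi,\int_{S^2\cap\xi^\perp}\alpha\Big\rangle=\Big\langle\xi,\int_{\Gamma_\xi}\beta\Big\rangle .
\]

Let $\beta_0$ be the mean of the finitely many branches of $\beta$. It is a rational form on the complex projective plane. Since $\dd\beta$ is rational, all branches have the same differential. Hence $\beta-\beta_0$ is a closed meromorphic form near $\R\PP^2$.

Choose a real $\xi_0$ such that $H_{\xi_0}$ is not a polar curve of $\beta_0$. Move $\Gamma_{\xi_0}$ slightly inside the complex line $H_{\xi_0}$ so that it avoids the poles, and extend it to a continuous family of such contours $\Gamma_\xi'\subset H_\xi$ for $\xi$ near $\xi_0$. This does not change the integral of $\beta$. The integral of $\beta-\beta_0$ over $\Gamma_\xi'$ is constant by Stokes' theorem. The integral of $\beta_0$ is a sum of residues on $H_\xi$, so it is algebraic in $\xi$. Thus $h_{\Pi K}$ is algebraic near $\xi_0$, and hence everywhere.
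\end{proof}

\begin{corollary}\label{cor:odd}
Let $n$ be odd and let $K\subset\R^{n+m}$ be a Nash body. Suppose that $\Sp K$ is semialgebraic for a set of subspaces $V$ that is not null. Then $f^+_{K|L}$ is rational for every subspace $L$ of dimension $n+2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:dichotomy} and \eqref{eq:restrict}, all fiber bodies of $K|L$ over subspaces of dimension $n$ are semialgebraic. By \eqref{eq:width}, the support function of $\Pi(K|L)$ is algebraic on every plane of $L$. It is then algebraic by Corollary~\ref{cor:planes}, and Theorem~\ref{thm:proj} applies.
\end{proof}

\subsection{A case study: the sum of two ellipsoids}

The transcendental example of \cite{MM} is a sum of discs. Its smooth analogue is the zonoid $K$ with $h_K=\sqrt{Q_1}+\sqrt{Q_2}$, where $Q_1,Q_2$ are positive definite and not proportional.

Let $n$ be odd, and choose $L$ of dimension $n+2$ on which the two forms are still not proportional. The Hessian of $\sqrt{Q_j}$ is $\sqrt{Q_j}$ times a rational matrix. Expanding the determinant \eqref{eq:curv}, which has even size, we obtain
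\[
f_{K|L}=R_0+R_1\sqrt{Q_1Q_2}
\]
with $R_0,R_1$ rational. The second term is a sum of mixed discriminants of positive definite matrices, so $R_1\ne0$. The restrictions of $Q_1$ and $Q_2$ are distinct irreducible forms, so $f_{K|L}$ is not rational. By Corollary~\ref{cor:odd}, almost no fiber body of $K$ over a base of odd dimension is semialgebraic.

\section{Symmetric convex bodies}\label{sec:sym}

\subsection{Rationality of the support function}

When $m\ge3$, the conditions of Corollary~\ref{cor:odd} for the various subspaces $L$ combine into a single condition on $h_K$.

\begin{theorem}\label{thm:sym}
Let $n$ be odd and let $K=-K$ be a Nash body in $\R^{n+m}$.
\begin{enumerate}[label=(\roman*)]
\item If $m\ge3$ and $\Sp K$ is semialgebraic for a set of subspaces $V$ that is not null, then $h_K^{n+1}$ is rational.
\item Suppose that $h_K^{n+1}$ is rational, and that either $n=1$ or $K$ is a body of revolution. Then $\Sp K$ is semialgebraic for every $V$.
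\end{enumerate}
\end{theorem}

\begin{proof}
(i) The algebraic function $h=h_K$ continues analytically along all paths in the complement of a hypersurface $Z\subset\C^d$. By homogeneity we may take $Z$ to be a cone. Fix a small real ball disjoint from $Z$, a point $x$ in it, and any branch $\tilde h$ of $h$ near that ball.

For general real vectors $v_0,\dots,v_n$, the span $L$ of $x,v_0,\dots,v_n$ contains a projective line through $x$ that is transversal to the projectivization of $Z$. By Zariski's theorem on such lines \cite[Chapter~4]{Dim}, the map
\[
\pi_1(L_\C\setminus Z,x)\longrightarrow\pi_1(\C^d\setminus Z,x)
\]
is onto. So $\tilde h$ is obtained from $h$ by continuation along a loop inside $L_\C$. Now apply \eqref{eq:curv} to $K|L$. By Corollary~\ref{cor:odd} and symmetry, the right hand side is rational, so the continuation does not change it. Therefore
\begin{equation}\label{eq:gram}
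\det\big(D^2\tilde h(x)[v_i,v_j]\big)_{i,j=0}^n=\det\big(D^2h(x)[v_i,v_j]\big)_{i,j=0}^n .
\end{equation}
By continuity this holds for all $v_0,\dots,v_n$.

The form $D^2h(x)$ has rank $d-1\ge n+2$, so it is nondegenerate on a general subspace $L'$ of dimension $n+2$. Equation \eqref{eq:gram} says that the restrictions of the two Hessians to $L'$ have the same adjugate matrix. This matrix is invertible, so the restrictions are proportional, with a factor whose $(n+1)$st power is one. Hence
\[
D^2\tilde h(x)[v,v]^{n+1}=D^2h(x)[v,v]^{n+1}
\]
for all $v$ and all $x$ in the ball. By analyticity $D^2\tilde h=\zeta D^2h$ for a constant $\zeta$ with $\zeta^{n+1}=1$. By homogeneity $\tilde h-\zeta h$ is a linear form.

It follows that the finite monodromy group of $h$ acts on $\C h\oplus(\C^d)^*$ and fixes the linear forms. By Maschke's theorem it preserves a line $\C(h-\ell)$ with $\ell$ linear, and it acts on this line by $(n+1)$st roots of unity. Thus $(h-\ell)^{n+1}$ is algebraic and single valued, hence rational.

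It remains to see that $\ell=0$. Continue $h$ from $x$ to $-x$ along a real path, slightly perturbed to avoid $Z$, and return along the half circle $-\mathrm e^{\ii t}x$. By homogeneity the resulting branch is $-h(-\,\cdot)=-h$. So $-h-\ell$ is a multiple of $h-\ell$. Since $h$ is not linear, this forces $\ell=0$.

(ii) For a unit vector $u\in W$ put $E=V\oplus\R u$. By \eqref{eq:width} and symmetry,
\[
h_{\Sp K}(u)=\frac12\vol_{n+1}(K|E)=\frac1{2(n+1)}\int_{S^{d-1}\cap E}h\,f_{K|E}.
\]
Since $h^{n+1}$ is rational, so is $D^2h/h$. By \eqref{eq:curv}, $R_u:=h\,f_{K|E}$ is then an even rational function on $E$, and it depends algebraically on $u$.

If $n=1$, let $a,b$ be an orthonormal basis of $E$. If $K$ is a body of revolution, then so is $K|E$; let $a$ be the unit vector along the projection of the axis to $E$, and let $b\in E$ be a unit vector orthogonal to $a$. In both cases $a$ and $b$ can be chosen algebraically in $u$ on some open set, and the integral is a constant times
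\[
\int_0^{2\pi}R_u(a\cos t+b\sin t)\,\sin^{n-1}t\;\dd t .
\]
Here we used that $n-1$ is even. The integral is a sum of residues, so $h_{\Sp K}$ is algebraic on an open set. Being analytic, it is Nash.
\end{proof}

The support function of Schneider's body is a quadratic form divided by $\|x\|$. Part (ii) thus accounts for the semialgebraic fiber body found in \cite[Section~4.1]{MM}. It also shows that the exponent in (i) cannot be lowered: take the body of revolution with $h_K^{n+1}=\|x\|^{n+1}+\varepsilon x_1^{n+1}$ and $\varepsilon>0$ small.

\subsection{A case study: unit balls of forms}

If the form describes the boundary of $K$ rather than its support function, the outcome is the opposite.

\begin{proposition}
Let $F$ be a real form of degree $q\ge4$ whose Hessian is positive definite on $\R^d\setminus\{0\}$ and whose gradient has no zero in $\C^d\setminus\{0\}$. Let $K=\{F\le1\}$ and let $n$ be odd. Then $\Sp K$ is not semialgebraic for almost every $V$. If $d$ is odd, $\Pi K$ is not semialgebraic either.
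\end{proposition}

An example is $F=\|x\|^4+x_1^4+\dots+x_d^4$.

\begin{proof}
The body $K$ is Nash and symmetric. The gradient $\nabla F$ is a finite map, and it induces a map of degree $(q-1)^{d-1}>1$ on projective space. The vector $\nabla h_K(\nabla F(x))$ is proportional to $x$. If $h_K^{n+1}$ were rational, its gradient would therefore give a rational inverse of this map, which is impossible. By Theorem~\ref{thm:sym} this settles the case $m\ge3$.

For $m=2$ and for $\Pi K$, it suffices to show that $f_K$ is not rational. The formula for the Gauss curvature of a level set, combined with Euler's identities, gives
\[
f_K(\nabla F)^{-q}=c\,F^{d+q-1}(\det D^2F)^q,\qquad c>0 .
\]
Suppose that $f_K=P/G$ with coprime forms $P$ and $G$. Since $\nabla F$ is finite, $P\circ\nabla F$ and $G\circ\nabla F$ are coprime as well. The identity then shows that $P$ is constant, so $\deg G=d+1$. It also shows that $G$ vanishes on the dual of the smooth hypersurface $\{F=0\}$. That dual has degree $q(q-1)^{d-2}>d+1$, a contradiction.
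\end{proof}

\section{Convex bodies without symmetry}

From now on $n=1$. For a unit vector $e$, we write $h_e$ for the support function of the fiber body of the Nash body $K$ over $\R e$. Its even part is controlled by \eqref{eq:width} and Theorem~\ref{thm:proj}. It remains to study
\[
h_e^-(u):=h_e(u)-h_e(-u),\qquad u\in e^\perp .
\]

\subsection{The odd part of a fiber body}

In this subsection $d=3$. We identify $e^\perp$ with $\C$. An odd function of degree one on this plane is rational if and only if its restriction to the unit circle is a rational function of $z=\mathrm e^{\ii t}$. Indeed, such a restriction has the form $zR(z^2)$, and its homogeneous extension is $wR(w/\bar w)$.

\begin{lemma}\label{lem:half}
Let $e,u$ be orthonormal and put $g(t)=h_K(e\cos t+u\sin t)$. Then
\[
h_e(u)=\frac12\int_0^\pi\big(g^2-g'^2\big)\,\dd t .
\]
\end{lemma}

\begin{proof}
The upper boundary of $T_uK$ is traversed from right to left by $x=g\cos t-g'\sin t$, $y=g\sin t+g'\cos t$, with $0\le t\le\pi$. Thus $h_e(u)=-\int y\,\dd x$. We have $-2y\,\dd x=g(g+g'')\,\dd t-\dd(xy)$, and $xy=gg'$ at both endpoints. An integration by parts gives the formula.
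\end{proof}

\begin{proposition}\label{prop:oddrational}
If $h_e$ is algebraic for every $e$, then $h_e^-$ is rational for every $e$.
\end{proposition}

\begin{proof}
Let $M$ be the connected manifold of orthonormal pairs $(e,u)$, and consider the analytic function $\Psi(e,u)=h_e^-(u)$ on $M$. Let $\mathcal X$ be the vector field of the flow
\[
(e,u)\longmapsto(e\cos s+u\sin s,\;u\cos s-e\sin s),
\]
whose time $\pi$ map is $\iota(e,u)=(-e,-u)$. By Lemma~\ref{lem:half}, $2\Psi$ is the difference of the integrals of $g^2-g'^2$ over $[0,\pi]$ and over $[\pi,2\pi]$. The flow shifts the argument of $g$, so $\Psi\circ\iota=-\Psi$ and
\begin{equation}\label{eq:flow}
\mathcal X\Psi=h_K(-e)^2-h_K(e)^2-\langle\nabla h_K(-e),u\rangle^2+\langle\nabla h_K(e),u\rangle^2 .
\end{equation}

We work in the field of fractions of the analytic functions on $M$. Let $\mathbf k$ be the subfield generated by the analytic functions of $e\in S^2$, and put $\mathbf K=\mathbf k(u_1,u_2,u_3)$. Both $\mathcal X$ and $\iota$ preserve $\mathbf K$, and $\mathcal X\Psi\in\mathbf K$ by \eqref{eq:flow}.

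We claim that $\Psi$ is algebraic over $\mathbf K$. For each $e$, the functions $u_1$ and $\Psi(e,\cdot)$ are algebraically dependent on the circle $S^2\cap e^\perp$. As in Lemma~\ref{lem:families}, there is then a finite set of monomials $u_1^i\Psi^j$ whose Gram matrix on this circle is singular for all $e$. The entries of the matrix are analytic in $e$, so it has a nonzero kernel vector $(c_{ij})$ with analytic entries. The function $\sum c_{ij}(e)u_1^i\Psi^j$ has norm zero on each circle, so it vanishes identically. Since $u_1$ is transcendental over $\mathbf k$, the claim follows.

Let $\Psi_0\in\mathbf K$ be the trace of $\Psi$ in the extension $\mathbf K(\Psi)/\mathbf K$, divided by the degree. The trace commutes with $\mathcal X$ and with $\iota$. Hence
\[
\mathcal X(\Psi-\Psi_0)=0,\qquad(\Psi-\Psi_0)\circ\iota=-(\Psi-\Psi_0).
\]
The first equation says that $\Psi-\Psi_0$ is constant along a general orbit of the flow, so it is invariant under $\iota$. By the second equation it is zero. Thus $\Psi\in\mathbf K$, and $h_e^-$ is rational for almost every $e$. By Lemma~\ref{lem:families}(i), with $SO(3)$ as the parameter space, it is rational for every $e$.
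\end{proof}

The even parts of all the $h_e$ are encoded in the single function $h_{\Pi K}$. The following function plays the same role for the odd parts.

\begin{definition}
For a Nash body $K\subset\R^3$ we put
\[
\Lambda_K(\xi):=\int_{S^2}\langle\xi,\theta\rangle\log|\langle\xi,\theta\rangle|\;f_K(\theta)\,\dd\theta .
\]
\end{definition}

This function is odd, and it vanishes if $K=-K$. It is homogeneous of degree one because $\int_{S^2}\theta f_K(\theta)\,\dd\theta=0$. It is analytic away from the origin, as one sees by moving a rotation from $\xi$ to the argument of $f_K$.

\begin{proposition}\label{prop:lambda}
The function $\Lambda_K$ is rational if and only if $h_e^-$ is rational for every $e$.
\end{proposition}

\begin{proof}
Fix $e$, and let $S^1$ be the unit circle of $e^\perp$. For a convex body $C\subset e^\perp$ we have $\vol_3(K+\varepsilon C)=\int\vol_2(K_x+\varepsilon C)\,\dd x$. Comparing the terms linear in $\varepsilon$ gives
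\[
\int_{S^2}h_C\,f_K=\int_{S^1}h_C\,(h_e+h_e'') .
\]
Substitute $\theta=(u+se)/\sqrt{1+s^2}$ with $u\in S^1$. Since $C$ is arbitrary, we find
\[
(h_e+h_e'')(u)=\int_\R f_K(u+se)\,\dd s .
\]
Make the same substitution in the definition of $\Lambda_K$. For $\xi\in S^1$, the factor $\sqrt{1+s^2}$ inside the logarithm only contributes a linear function of $\xi$. So, modulo linear functions,
\[
\Lambda_K|_{S^1}\equiv\kappa*(h_e+h_e'')=(\kappa+\kappa'')*h_e,\qquad\kappa(t)=\cos t\,\log|\cos t| .
\]
Now $\kappa+\kappa''=\operatorname{p.v.}(1/\cos t)-2\cos t$, and $\operatorname{p.v.}\int_0^{2\pi}\mathrm e^{-\ii jt}\,\dd t/\cos t=2\pi\sin(|j|\pi/2)$.

Write $h_e=\sum_jc_jz^j$ on $S^1$, and let $A(z)$ be the sum of the terms with $j$ positive and odd. It is holomorphic near the closed unit disc. The computation above shows that on $S^1$
\[
h_e^-(z)=4\operatorname{Re}A(z),\qquad\Lambda_K(z)\equiv4\pi\operatorname{Im}A(\ii z).
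\]
By partial fractions, the positive frequency part of a rational function without poles on $S^1$ is rational. So each of these two functions is rational if and only if $A$ is. Thus $h_e^-$ is rational if and only if $\Lambda_K$ is rational on $e^\perp$, and Corollary~\ref{cor:planes} completes the proof.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:lines}
Let $K\subset\R^d$ be a Nash body, with $d\ge3$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The lines over which the fiber body of $K$ is semialgebraic do not form a null set.
\item The fiber body of $K$ over every line is semialgebraic.
\item For every three dimensional subspace $L$, the functions $f^+_{K|L}$ and $\Lambda_{K|L}$ are rational.
\end{enumerate}
If $K=-K$, these conditions are equivalent to the rationality of $f_K$ when $d=3$, and to the rationality of $h_K^2$ when $d\ge4$.
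\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Proposition~\ref{prop:dichotomy}. If they hold, then $f^+_{K|L}$ is rational by Corollary~\ref{cor:odd}. Moreover $K|L$ satisfies (ii) by \eqref{eq:restrict}, so $\Lambda_{K|L}$ is rational by Propositions~\ref{prop:oddrational} and~\ref{prop:lambda}.

Assume (iii). Fix $e$ and a plane $P\subset e^\perp$, and put $L=\R e\oplus P$. By \eqref{eq:restrict}, the restriction of $h_e$ to $P$ is the support function of a fiber body of $K|L$. Its even part is algebraic by \eqref{eq:width} and Theorem~\ref{thm:proj}. Its odd part is rational by Proposition~\ref{prop:lambda}. By Corollary~\ref{cor:planes}, $h_e$ is algebraic, which is (ii).

For symmetric $K$, the case $d=3$ follows from $\Lambda_K=0$, and the case $d\ge4$ is Theorem~\ref{thm:sym}.
\end{proof}

\subsection{A case study: a body of constant width}

The condition on $\Lambda_K$ does not follow from the one on $f_K^+$. For small $\varepsilon>0$, the function
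\[
h_K(x)=\|x\|+\varepsilon\,\frac{x_3^3}{\|x\|^2+x_3^2}
\]
defines a Nash body of constant width in $\R^3$. In the expansion of \eqref{eq:curv}, the term linear in $\varepsilon$ is odd and the other two terms are rational. So $f_K^+$ is rational, and $\Pi K$ is semialgebraic by Theorem~\ref{thm:proj}. On the other hand, for $e=(1,0,0)$ and a unit vector $u\perp e$ with $u_3=s$, Lemma~\ref{lem:half} gives
\[
h_e^-(u)=2\varepsilon\int_0^\pi\frac{s^3\sin^3t}{1+s^2\sin^2t}\,\dd t=4\varepsilon\Big(s-\frac{\operatorname{arsinh}s}{\sqrt{1+s^2}}\Big),
\]
which is not algebraic. Thus every fiber body of $K$ over a line has a semialgebraic width function, while by Theorem~\ref{thm:lines} almost none of them is semialgebraic.

\end{document}
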